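\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin={2.5cm,2cm},includefoot]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\hat{\mathbb{C}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\closed}{\textnormal{ closed}}

\begin{document}
\title[Random-cluster loops in multiply connected domains]{Conformal invariance of random-cluster loops in multiply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the loop ensemble of the critical random-cluster model on the square lattice, with cluster weight $1<q\le 4$, has a conformally invariant scaling limit in every bounded domain whose boundary consists of finitely many disjoint Jordan curves, each free or wired. For $q<4$, the boundary conditions may also change at finitely many points. The limit is obtained by conditioning the whole-plane conformal loop ensemble on a configuration of loops around the holes. The proof takes as input the recent convergence theorems in Jordan domains and in the plane.
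\end{abstract}
\maketitle

\section{Introduction}

Critical planar lattice models are expected to be conformally invariant in all planar domains, with or without holes, cf.\ \cite{LPS}. Schramm's SLE \cite{Schramm} and the conformal loop ensembles (CLE) of Sheffield and Werner \cite{Sheffield,SW} describe the limits in simply connected domains, where the Riemann mapping theorem leaves a single parameter $\kappa$. A domain with holes has conformal moduli, and Schramm's argument no longer determines the law. Versions of SLE for such domains were proposed in \cite{BF,Lawler,Zhan}.

Convergence in multiply connected domains has been established in special cases. For the Ising model, discrete holomorphic observables give the limits of spin interfaces \cite{Izyurov} and of correlations \cite{CHI}. For percolation, a hole does not affect the law of the remaining configuration. For the random-cluster model with general $q\in[1,4]$, a recent preprint \cite{OpenAI} proves convergence of the interface in Jordan domains and of the loops in the whole plane; see also \cite{ADHLM} for $q=4$. To our knowledge, the multiply connected case has remained open for this model.

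In this paper we settle it. We use the idea by which Kemppainen and Smirnov \cite{KS} obtained hypergeometric SLE: conditioning on a configuration of interfaces amounts to weighting by its conditional probability, and the weighting can be carried to the scaling limit. We apply the idea twice. Read backwards, it turns the convergence of interfaces into an estimate on the weight, which shows that the model is insensitive to small changes of the boundary. Read forwards, it lets us create the holes by conditioning the whole-plane model on having loops close to their boundaries.

Comparing interfaces in nested domains goes back to conformal restriction \cite{LSW}. In the continuum, ensembles in annuli have been defined by conditioning a CLE on one of its loops, see \cite{SWW} for simple loops and \cite{GMQ} for non-simple ones. The factorization of conformal maps used in Section~\ref{ssec: factor} is classical \cite{Hubner}.

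\subsection{Random-cluster model on $\Z^2$}

Let $H$ be a finite set of edges, $\sigma$ a set of vertices and $\xi$ a partition of $\sigma$. The critical random-cluster measure gives to a set $\omega\subset H$ of open edges the probability
\begin{equation}\label{eq: weight}
\phi^\xi_H(\omega)\;\propto\;\sqrt{q}^{\,|\omega|}\,q^{k^\xi(\omega)},
\end{equation}
where $k^\xi(\omega)$ is the number of clusters after the vertices in each block of $\xi$ have been identified. We write $\xi=0$ if nothing is identified and $\xi=1$ if all of $\sigma$ is. For $q=2,3,4$, this is the Edwards--Sokal representation of the critical Potts model.

On $\delta\Z^2$, the open clusters are separated from the dual clusters by loops on the medial lattice. We orient the loops so that the open edges are on their left. Duality exchanges free and wired boundary conditions and reverses the loops.

We use the domain Markov property and monotonicity: $\phi^\xi_H$ increases with $\xi$ and with $H$. Two ordered measures can be coupled monotonically edge by edge, along any exploration \cite{Grimmett}. We also use the following crossing estimates.
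\begin{itemize}
\item[(R1)] Let $1\le q\le4$ \cite{DST}. As $\delta\to0$, a fixed annular region contains an open circuit, and likewise a dual circuit, with probability bounded below. This holds whatever the configuration outside a neighborhood of the region. In particular, for $\delta\le s<r$, a disc of radius $s$ is connected to distance $r$ with probability at most $C(s/r)^\lambda$, where $\lambda>0$, whatever the configuration outside the larger disc.
\item[(R2)] Let $1\le q<4$ \cite{DMT}. If two opposite sides of a lattice quadrilateral are at extremal distance at most $1$, then an open path joins them with probability at least $c(q)>0$, under any boundary conditions.
\end{itemize}

\subsection{Setting and notation for the scaling limit}

\subsubsection{Domains and their approximations}

Let $\Omega$ be a bounded domain whose boundary consists of $m$ disjoint Jordan curves. The components $K_1,\dots,K_m$ of $\sphere\setminus\Omega$ are called \emph{holes}; this includes the unbounded one. Each hole is declared free or wired.

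An \emph{$\eps$-approximation} of $\Omega$ is a choice of disjoint sets $F_1,\dots,F_m$ of edges of $\delta\Z^2$ with two properties. The set $F_i$ contains every edge in $K_i$ which is farther than $\eps$ from $\partial K_i$, and it contains no edge farther than $\eps$ from $K_i$. The edges of $F_i$ are \emph{frozen}: closed if $K_i$ is free and open if $K_i$ is wired. The remaining edges form a finite set $G$. They are sampled from \eqref{eq: weight}, with the partition induced by the frozen edges. We denote by $\Gamma_\delta$ the collection of loops that visit an edge of $G$. It includes the loops that touch the boundary.

\subsubsection{Collections of loops}

Loops are compared in the uniform distance modulo reparametrization. We consider collections which have finitely many loops of diameter above any positive number. The distance $d(\Gamma,\Gamma')$ is the infimum of those $\eta$ for which there is a partial matching such that matched loops are within $\eta$ and unmatched loops have diameter at most $2\eta$. This gives a complete separable metric space, cf.\ \cite{BH}. Two laws are \emph{$\eta$-close} if they can be coupled so that $d\le\eta$ with probability at least $1-\eta$. This notion metrizes weak convergence and is preserved by taking mixtures.

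\subsection{The limits in Jordan domains and in the plane}

Set $\kappa=4\pi/\arccos(-\sqrt q/2)\in[4,6]$. A \emph{lattice polygon} is a domain bounded by a simple cycle of $\delta\Z^2$. We identify it with the set of edges in its closure. The two parts of the main theorem of \cite{OpenAI} are as follows, for $1\le q\le4$.
\begin{itemize}
\item[(A)] Let $V$ be a bounded Jordan domain with a boundary arc $\sigma$. Let $V_\delta$ be lattice polygons with boundary arcs $\sigma_\delta$, such that $\sigma_\delta$ and its complementary arc converge uniformly as curves to $\sigma$ and its complementary arc. If $\sigma_\delta$ is wired and the rest of the boundary is free, then the interface converges in law to chordal SLE$(\kappa)$ in $V$.
\item[(B)] The unoriented loops of the infinite-volume measure on $\delta\Z^2$ converge in law to the nested whole-plane CLE$(\kappa)$, in the matching topology of the spherical metric. The limit is M\"obius invariant.
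\end{itemize}
For $q=2$, statement (A) is from \cite{CDHKS}, and the loop ensemble was studied in \cite{KSII}. We use nothing from the preprint \cite{OpenAI} other than (A) and (B).

The \emph{inside} of a loop is the set of points around which its winding number is not zero. We need three standard properties of nested CLE$(\kappa)$, see \cite{Sheffield,SW,MS,MWW,KW,GMQ}.
\begin{itemize}
\item[(C1)] In a simply connected domain, its law is conformally invariant. In a Jordan domain, it has finitely many loops of diameter above any positive number, and no loop has a non-trivial arc contained in the boundary.
\item[(C2)] Each loop has zero area and a non-empty inside. The insides of two distinct loops are either disjoint or nested, and in the second case their difference contains an open set.
\item[(C3)] Discover the whole-plane loops surrounding a point $z$ from the outside in, and stop at a loop $\ell$. Then the loops in the component of $z$ in the complement of $\ell$ form, conditionally, a nested CLE$(\kappa)$ in that component.
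\end{itemize}

\subsection{The main result}

Conformal maps between the domains considered here extend to homeomorphisms of the closures. Hence they act on loops and match the holes.

\begin{theorem}\label{thm: main}
Let $1<q\le4$. There is a law $\P_\Omega$ on collections of oriented loops in $\overline\Omega$ with the following properties.
\begin{enumerate}
\item For any $\eps_\delta$-approximations of $\Omega$ with $\eps_\delta\to0$, the law of $\Gamma_\delta$ converges to $\P_\Omega$ as $\delta\to0$.
\item If $\Phi:\Omega\to\Omega'$ is conformal and corresponding holes have the same boundary conditions, then $\Phi$ maps $\P_\Omega$ to $\P_{\Omega'}$.
\end{enumerate}
\end{theorem}

The map $\Phi$ need not extend into any of the holes. For $m=1$, the limit is the nested CLE$(\kappa)$, as expected. The new content is the case $m\ge2$.

\begin{corollary}\label{cor: crossing}
The law of the partition of the wired holes into open clusters converges, jointly with $\Gamma_\delta$, and the limit is conformally invariant. In particular, the crossing probability of a doubly connected domain with wired boundaries tends to a function of $q$ and the conformal modulus. Theorem~\ref{thm: main} remains true if some wired holes are wired to each other.
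\end{corollary}

Boundary conditions that change along a boundary curve, and thus interfaces, are treated in Theorem~\ref{thm: arcs} below.

\section{Stability under perturbations of the boundary}

\subsection{Weighting the interface by a martingale}

When a lattice polygon has a distinguished boundary arc $\sigma$, we do not count the edges along $\sigma$ as part of it. The measure $\phi^1$ is then the one in (A). Our first lemma says that a thin layer along the free boundary does not feel the boundary conditions on $\sigma$. The estimate is multiplicative, which matters because the event in question is very unlikely.

\begin{lemma}\label{lem: ratio}
Let $V$ be a bounded Jordan domain, and let $\sigma$ and $I$ be disjoint closed boundary arcs. For each $\eta>0$, there is $\theta>0$ with the following property.

Let $V^-\subset V^+$ be lattice polygons of mesh less than $\theta$, with a common distinguished arc. Suppose that their marked boundaries are within uniform distance $\theta$ of that of $(V,\sigma)$, and that all edges of $V^+\setminus V^-$ are within distance $\theta$ of $I$. Let $H$ be any set of edges with $V^-\subset H\subset V^+$, and let $B=H\setminus V^-$. Then, for every partition $\xi$ of the distinguished arc,
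\begin{equation}\label{eq: ratio}
\phi^1_H(B\closed)\le\phi^\xi_H(B\closed)\le\phi^0_H(B\closed)\le(1+\eta)\,\phi^1_H(B\closed).
\end{equation}
\end{lemma}

\begin{proof}
The first two inequalities are monotonicity. For the third, note that
\[
\frac{\phi^0_{V^+}(V^+\setminus V^-\closed)}{\phi^1_{V^+}(V^+\setminus V^-\closed)}
=\frac{\phi^0_{V^+}(V^+\setminus H\closed)}{\phi^1_{V^+}(V^+\setminus H\closed)}\cdot
\frac{\phi^0_H(B\closed)}{\phi^1_H(B\closed)} .
\]
The first factor on the right is at least $1$, so we may take $H=V^+$. It suffices to show that the ratio tends to $1$ along every sequence of such polygons with $\theta\to0$.

Let $\gamma$ be the interface in $V^+$ and $(\F_t)$ its filtration. Consider the martingale
\[
M_t=\phi^1_{V^+}(B\closed\,|\,\F_t).
\]
Conditioning on $B$ being closed turns $\phi^1_{V^+}$ into $\phi^1_{V^-}$. Therefore, for bounded $f$,
\begin{equation}\label{eq: weighting}
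\phi^1_{V^+}\big[f(\gamma)\,M_\infty\big]=M_0\,\phi^1_{V^-}\big[f(\gamma)\big].
\end{equation}

Since $\kappa<8$, the SLE$(\kappa)$ between the endpoints of $\sigma$ avoids $I$ with positive probability \cite{RS}. Hence, for some $\rho>0$, the bounded continuous function
\[
f(\gamma)=\min\big(1,(\dist(\gamma,I)-\rho)_+\big)
\]
has positive expectation for this SLE.

Suppose that $f(\gamma)>0$ and $\theta$ is small. Each edge of $B$ is joined to the free arc by a segment of length $O(\theta)$, which stays away from $\gamma$. Thus $B$ is unvisited and lies on the free side of $\gamma$. Given $\gamma$, the unvisited edges on that side carry the free measure on a subgraph of $V^+$. Monotonicity gives $M_\infty\ge\phi^0_{V^+}(B\closed)$, and \eqref{eq: weighting} yields
\[
\frac{\phi^0_{V^+}(B\closed)}{\phi^1_{V^+}(B\closed)}\le\frac{\phi^1_{V^-}[f(\gamma)]}{\phi^1_{V^+}[f(\gamma)]}.
\]
By (A), the numerator and the denominator on the right have the same positive limit.
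\end{proof}

\subsection{Connections through a thin layer}

For $q>1$, a connection made through $B$ would be visible in the weights. This converts \eqref{eq: ratio} into a geometric statement. Denote by $\Pi(\omega)$ the partition of $\sigma$ into the open clusters of $\omega\subset H$, formed without any wiring.

\begin{lemma}\label{lem: hidden}
Let $q>1$, and let $H$, $\sigma$ and $B\subset H$ be arbitrary finite sets for which \eqref{eq: ratio} holds. Then, for every $\xi$,
\[
\phi^\xi_H\big(\Pi(\omega)\ne\Pi(\omega\setminus B)\big)\le\frac{q+1}{q-1}\,\eta .
\]
\end{lemma}

\begin{proof}
Write $\omega=\alpha\cup\beta$ with $\alpha\subset H\setminus B$ and $\beta\subset B$. Let
\[
j^\xi=j^\xi(\alpha,\beta)=k^\xi(\alpha)-k^\xi(\alpha\cup\beta)
\]
be the number of mergers caused by $\beta$. It decreases when $\alpha$ or $\xi$ increases. Since $k^0-k^1=|\Pi|-1$, where $|\Pi|$ is the number of blocks,
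\begin{equation}\label{eq: mergers}
j^0-j^1=|\Pi(\alpha)|-|\Pi(\alpha\cup\beta)| .
\end{equation}
Define
\[
h^\xi(\alpha)=\sum_{\beta\subset B}\sqrt q^{\,|\beta|}\,q^{-j^\xi(\alpha,\beta)},
\qquad
S(\xi,\xi')=\phi^\xi_{H\setminus B}\big[h^{\xi'}\big].
\]
The function $h^\xi(\alpha)$ increases with $\alpha$ and $\xi$. Hence $S$ increases in both arguments. Directly from \eqref{eq: weight},
\[
S(\xi,\xi)=\frac1{\phi^\xi_H(B\closed)},
\qquad
\phi^\xi_H\big[q^{\,j^\xi-j^{\xi'}}\big]=\frac{S(\xi,\xi')}{S(\xi,\xi)} .
\]
By \eqref{eq: ratio}, all values of $S$ lie between $S(0,0)$ and $(1+\eta)S(0,0)$. Taking $\xi'=1$ and $\xi'=0$, we get
\[
\phi^\xi_H\big[q^{\,j^\xi-j^1}\big]\le1+\eta,
\qquad
\phi^\xi_H\big[q^{-(j^0-j^\xi)}\big]\ge1-\eta .
\]
Both $j^\xi-j^1$ and $j^0-j^\xi$ are non-negative integers. They are therefore non-zero with probabilities at most $\eta/(q-1)$ and $q\eta/(q-1)$, respectively. If both vanish, then \eqref{eq: mergers} shows that the two partitions have the same number of blocks. One refines the other, so they are equal.
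\end{proof}

\subsection{Stability of the loop ensemble}

\begin{proposition}\label{prop: stability}
Let $1<q\le4$. For each $\eta>0$, there are $t,\eps,\delta_0>0$ such that the following holds for $\delta<\delta_0$.
\begin{enumerate}
\item[(a)] The laws of $\Gamma_\delta$ in any two $\eps$-approximations of $\Omega$ are $\eta$-close.
\item[(b)] In any $\eps$-approximation, with probability at least $1-\eta$, no loop has an arc of diameter greater than $\eta$ in the set $\{z:\dist(z,\sphere\setminus\Omega)<t\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We change the frozen sets one at a time, so it is enough to consider a single hole $K$. By duality, we may assume that it is free. The Schoenflies theorem provides continuous coordinates $(x,y)\in(\R/\Z)\times[-1,1]$ on a neighborhood of $\partial K$, in which $\partial K=\{y=0\}$ and $\Omega$ lies on the side $y>0$.

Fix a small $r>0$. Choose $n$ so that the boxes $[\frac jn,\frac{j+1}n]\times[-\frac1n,\frac1n]$ have Euclidean diameter less than $r$. We shall choose $s\gg u\gg w$ small, in this order. Define \emph{notches} and \emph{cells} by
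\[
N_j=\big[\tfrac jn-s,\tfrac jn+s\big]\times[-s,s],
\qquad
V_j(y_1,y_2)=\big[\tfrac jn+s,\tfrac{j+1}n-s\big]\times[y_1,y_2].
\]
Only finitely many coordinate segments will be used. For small $\delta$, we replace them by uniformly close lattice paths with the same incidences. The notches and cells then become lattice polygons, and we assign their common sides to the cells. Finally, we take $\eps$ so small that, near $\partial K$, every $\eps$-approximation leaves the edges at heights $y\ge w$ random and freezes those at heights $y\le-w$.

\smallskip
\emph{Step 1: closing the notches.}
Closing edges only reduces connection probabilities. So by (R1), if $s$ is small, then with probability at least $1-r$ every open cluster meeting a notch has diameter at most $r$.

Couple the model monotonically with the model in which the notches are frozen closed. Reveal first the notches, and then their clusters in the larger configuration. On the event above, the revealed region is bounded by edges that are closed in both configurations. The remaining edges can then be sampled identically. Each loop is a boundary component of a single cluster, so the two collections differ only in loops of diameter at most $r+O(\delta)$.

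This also proves (b). Indeed, an arc in the strip $|y|<s/2$ either stays between two consecutive notches, or belongs to the boundary of a cluster that meets a notch.

From now on the notches are closed. Each cell then communicates with the rest of the graph only through its top side.

\smallskip
\emph{Step 2: erasing the configuration below height $u$.}
Apply Lemma~\ref{lem: ratio} with $V=V_j(0,s)$, with $\sigma$ its top side and $I$ its bottom side, and with
\[
V^-=V_j(u,s),\qquad V^+=V_j(-u,s),\qquad H=G\cap V^+ .
\]
Its hypotheses hold, for any given $\theta$, when $u$ and then $\delta$ are small. The configuration outside the cell induces some partition $\xi$ of the top side. Hence, by Lemma~\ref{lem: hidden} and a union bound, the following holds with probability at least $1-r$ if $u$ is small. In every cell, closing the edges below height $u$ leaves the partition $\Pi$ of the top side unchanged.

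A cell is simply connected and its other three sides are free. So the non-crossing partition $\Pi$ determines how the strands entering through the top side are paired inside the cell. On the event above, closing these edges therefore has only two effects. It replaces arcs in a cell by other arcs in the same cell with the same endpoints, and it changes loops contained in a cell. The cells are disjoint and have diameter at most $r+o(1)$. Thus the loop collection moves by $O(r)$.

The new collection is a function of the edges at heights $y\ge u$ and of those away from $\partial K$. Call this set of edges $X$.

\smallskip
\emph{Step 3: the law on $X$.}
Apply Lemma~\ref{lem: ratio} with $V=V_j(0,u)$, again with its top and bottom sides, and with
\[
V^-=V_j(w,u),\qquad V^+=V_j(-w,u),\qquad H=G\cap V^+ .
\]
Let $B_j=H\setminus V^-$. Given the edges outside $H$, the conditional probability that $B_j$ is closed varies by a factor of at most $1+\eta'$. Here $\eta'$ can be made arbitrarily small by the choice of $w$. By Bayes' formula, conditioning on $B_j$ being closed multiplies the law on $X$ by a density between $(1+\eta')^{-1}$ and $1+\eta'$.

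Close the sets $B_j$ one after another. For small $w$, the law on $X$ changes in total variation by at most $r$. The resulting model no longer depends on the frozen set of $K$ with which we started.

\smallskip
Together, the three steps show that the laws for any two choices of that frozen set are $O(r)$-close.
\end{proof}

\section{Scaling limit as a conditioned loop ensemble}

\subsection{Orientation of the whole-plane loops}

Suppose that lattice loops converge to the loops of a CLE. Winding numbers around points off the limiting loops converge. By (C2), two limiting loops are thus nested, or have disjoint insides, exactly when their approximations eventually are or do. We say that \emph{relative positions converge}.

The orientations of lattice loops alternate with nesting. So the relative orientation of two loops is determined by their relative position and the loops separating them. These separating loops have spherical diameter bounded below. Consequently, in any subsequential limit of the oriented ensemble, the orientations alternate, and the unoriented loops determine them up to a global reversal.

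Duality followed by a translation by $(\delta/2,\delta/2)$ preserves the infinite-volume measure. It reverses all loops and moves them by $O(\delta)$. Hence the two global choices are equally likely given the unoriented loops. (Nesting and self-duality are used in a similar way in \cite{Pei}.)

Thus (B) holds for oriented loops, the limit being the whole-plane CLE with one of its two alternating orientations chosen by a fair coin. Alternation means that two loops not separated by a third face each other both with their left sides or both with their right sides. M\"obius maps preserve this property, so the oriented limit is M\"obius invariant.

\subsection{Conditioning on a configuration of loops}\label{ssec: conditioning}

A \emph{tube} for $K_i$ is an open annulus $T_i$, bounded by two Jordan curves, in which $\partial K_i$ is non-contractible. Its width is the largest distance from a point of $T_i$ to $\partial K_i$. We take the tubes thin and disjoint.

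A loop is \emph{admissible} for $K_i$ if it lies in $T_i$, winds around $T_i$, and has the correct orientation: $\Omega\setminus T_i$ is on its right if $K_i$ is free, and on its left if $K_i$ is wired. This is an open condition. Choose a continuous function $\psi_i$ from loops to $[0,1]$ which is positive exactly on the admissible loops.

Given an ensemble $\Gamma$, mark each loop $\ell$ independently with probability $\psi_i(\ell)$. Let $\mathcal E$ be the event that every tube contains a marked loop. Conditioning on $\mathcal E$ weights the law of $\Gamma$ by
\[
\prod_i\Big(1-\prod_{\ell\in\Gamma}\big(1-\psi_i(\ell)\big)\Big).
\]
The admissible loops in a tube are finite in number and nested. On $\mathcal E$, let $\ell_i$ be the marked loop of $T_i$ that comes first, as seen from $K_i$. Let $\Gamma^T$ be the collection of loops lying strictly on the $\Omega$-side of all the $\ell_i$. For the oriented whole-plane CLE, denote by $\Q_T$ the law of $\Gamma^T$ given $\mathcal E$.

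\begin{proposition}\label{prop: limit}
The laws $\Q_T$ are well defined and converge as the widths tend to zero. Their limit $\P_\Omega$ does not depend on the tubes or on the $\psi_i$, and it satisfies part (1) of Theorem~\ref{thm: main}.
\end{proposition}

\begin{proof}
Make the same construction for the infinite-volume lattice model, and call the resulting law $\Q_{T,\delta}$.

By (R1), with probability bounded below, each tube contains an open circuit and a dual circuit in two fixed disjoint closed subannuli, in a prescribed order. With the right order, an admissible loop lies between them. Hence $\mathcal E$ has positive probability for the CLE.

Couple the lattice ensembles so that they converge almost surely. Since the $\psi_i$ are continuous, the marks can be coupled to agree with probability tending to one. Since relative positions converge, so do the loops $\ell_i$ and the collection $\Gamma^T$. Therefore
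\begin{equation}\label{eq: fixed tube}
\Q_{T,\delta}\to\Q_T\qquad\text{as }\delta\to0 .
\end{equation}

Now fix lattice loops $\lambda_1,\dots,\lambda_m$. The event $\{\ell_i=\lambda_i\}$ depends only on the marks, on the edges visited by $\lambda_i$, and on the edges on its $K_i$-side. Let $F_i$ be the set of these edges. If $K_i$ is wired, the vertices along the $\Omega$-side of $\lambda_i$ are joined by open edges. If $K_i$ is free, the same holds for the dual vertices.

By the domain Markov property, given $\ell_i=\lambda_i$ for all $i$, the remaining edges have the law of the approximation with frozen sets $F_i$. Freezing does not change the loops on the $\Omega$-side, apart from loops of size $O(\delta)$. So, up to an error $O(\delta)$, the law $\Q_{T,\delta}$ is a mixture of the laws of $\Gamma_\delta$ in $\eps$-approximations. Here $\eps$ is the largest width plus $O(\delta)$.

Let $\P_\delta$ be the laws in Theorem~\ref{thm: main}(1), and let $\eta>0$. By Proposition~\ref{prop: stability}(a) and \eqref{eq: fixed tube}, for all sufficiently thin tubes, $\P_\delta$ is $2\eta$-close to $\Q_T$ once $\delta$ is small. Hence $(\P_\delta)$ is a Cauchy family. It converges by completeness, and $\Q_T$ converges to the same limit.
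\end{proof}

The construction of $\Q_T$ commutes with M\"obius maps, which take thin tubes to thin tubes. This gives the first invariance property.

\begin{lemma}\label{lem: mobius}
Part (2) of Theorem~\ref{thm: main} holds when $\Phi$ is a M\"obius map.
\end{lemma}

\subsection{Maps that extend into all holes but one}

We first identify the limit when there is only one hole.

\begin{lemma}\label{lem: one hole}
If $D$ is a bounded Jordan domain, then $\P_D$ is the nested CLE$(\kappa)$ in $D$. Its orientations alternate, with the outermost loops counterclockwise for a free boundary and clockwise for a wired one.
\end{lemma}

\begin{proof}
Fix $z\in D$, and let $\Gamma_D$ be a CLE in $D$ with this orientation. Under $\Q_T$, let $U$ be the component of $z$ in the complement of $\ell_1$. Let $\Phi_U:D\to U$ be conformal, with $\Phi_U(z)=z$ and $\Phi_U'(z)>0$. It extends continuously to $\overline D$, because $\ell_1$ is a curve. By (C3) and (C1), the loops of $\Gamma^T$ in $\overline U$ have the law of $\Phi_U(\Gamma_D)$, with $\Gamma_D$ independent of $U$. The other loops of $\Gamma^T$ lie in the tube.

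Let $\eta>0$. Choose $t$ so that, for thin tubes and with probability at least $1-2\eta$, neither $\Gamma_D$ nor $\Gamma^T$ has an arc of diameter greater than $\eta$ at distance less than $t$ from $\sphere\setminus D$. For $\Gamma_D$ this is possible by (C1). For $\Gamma^T$ it follows from Proposition~\ref{prop: stability}(b) and \eqref{eq: fixed tube}, since the existence of such an arc is an open condition. In particular, the loops in the tube then have diameter at most $\eta$.

Let $X$ be the set of points of $D$ at distance at least $t/2$ from $\partial D$. By the Carath\'eodory kernel theorem, $\Phi_U$ and its inverse tend to the identity locally uniformly as the width tends to zero, uniformly over the possible $U$. So for thin tubes, $\Phi_U$ moves the points of $X$ by at most $\eta$. It also maps $\overline D\setminus X$ to points at distance less than $t$ from $\sphere\setminus D$.

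On the event above, each arc of $\Gamma_D$ outside $X$ has diameter at most $\eta$, and so has its image. Thus $\Phi_U$ moves every point of a loop that meets $X$ by at most $3\eta$. The remaining loops and their images have diameter at most $\eta$. Hence $\Q_T$ is $3\eta$-close to the law of $\Gamma_D$.
\end{proof}

\begin{lemma}\label{lem: extend}
Part (2) of Theorem~\ref{thm: main} holds if, for some $i$, the map $\Phi$ extends to a conformal map from $\sphere\setminus K_i$ onto $\sphere\setminus K_i'$, where $K_i'$ is the corresponding hole of $\Omega'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: mobius}, we may assume that $\infty$ is an interior point of both $K_i$ and $K_i'$. Then $D=\sphere\setminus K_i$ and $D'=\sphere\setminus K_i'$ are bounded Jordan domains.

Repeat the construction of Section~\ref{ssec: conditioning}, starting from the CLE in $D$ and using tubes only for the other holes. Call the resulting law $\Q^D_T$. By Proposition~\ref{prop: limit} and Lemma~\ref{lem: one hole}, this CLE is the limit of the lattice model in $D$, with the boundary condition of $K_i$. The proof of Proposition~\ref{prop: limit} then applies with that lattice model in place of the infinite-volume one. It gives $\Q^D_T\to\P_\Omega$ as the widths tend to zero. The same holds for $D'$ and $\Omega'$.

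The map $\Phi$ takes the CLE in $D$ to the CLE in $D'$, and thin tubes to thin tubes. With the functions $\psi_j$ transported by $\Phi$, it maps $\Q^D_T$ to $\Q^{D'}_{\Phi(T)}$. Since $\Phi$ is uniformly continuous on $\overline D$, we can pass to the limit.
\end{proof}

\subsection{General conformal maps}\label{ssec: factor}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Part (1) is contained in Proposition~\ref{prop: limit}. For part (2), let $K_1',\dots,K_m'$ be the holes of $\Omega'$, labelled to correspond to those of $\Omega$. We exchange the holes one at a time.

For $0\le j\le m$, consider the two open subsets of the sphere
\[
\Omega\cup K_{j+1}\cup\dots\cup K_m
\qquad\text{and}\qquad
\Omega'\cup K_1'\cup\dots\cup K_j' .
\]
Glue them by identifying $\Omega$ with $\Omega'$ through $\Phi$. The gluing map is conformal between open sets, so no regularity of the boundary is needed. The resulting Riemann surface $S_j$ is homeomorphic to $\overline\Omega$ with one disc attached along each boundary curve, that is, to a sphere.

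By the uniformization theorem, we can identify $S_j$ with $\sphere$, and we place $\infty$ inside one of the discs. Then $\Omega$ becomes a bounded domain $\Omega_j$ with $m$ Jordan boundary curves. We can take $\Omega_0=\Omega$ and $\Omega_m=\Omega'$.

By construction, $S_{j-1}\setminus K_j$ and $S_j\setminus K_j'$ are the same Riemann surface. Hence the natural map $\Omega_{j-1}\to\Omega_j$ extends conformally into all holes except the $j$th. By Lemma~\ref{lem: extend}, it maps $\P_{\Omega_{j-1}}$ to $\P_{\Omega_j}$. The composition of these $m$ maps is $\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: crossing}]
Choose a point $z_i$ in the interior of each hole. For small $\delta$, the loops of $\Gamma_\delta$ avoid fixed discs around these points. On such collections, the number of loops with different winding numbers around $z_i$ and $z_j$ is a locally constant function. This number is also preserved by conformal maps of $\Omega$. Two wired holes belong to the same cluster exactly when it is zero. The first two claims therefore follow from Theorem~\ref{thm: main}.

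Wiring some holes to each other multiplies the weight \eqref{eq: weight} by a power of $q$ which depends only on the partition of the holes into clusters. This is a bounded, positive and continuous weight, so it passes to the limit.
\end{proof}

\section{Interfaces in multiply connected domains}

Let $I_1,\dots,I_p$ be disjoint closed proper arcs on the boundaries of the free holes. Approximate the boundary curves of $\Omega$ uniformly by simple lattice cycles, and the arcs $I_j$ uniformly by subarcs of these cycles. Freeze the edges beyond the cycles as before, and freeze the edges of the subarcs open.

The boundary conditions now alternate between free and wired, and interfaces join the endpoints of the arcs. They appear in $\Gamma_\delta$ as loops, closed up along the outer sides of the wired arcs.

\begin{theorem}\label{thm: arcs}
Let $1<q<4$. With these boundary conditions, $\Gamma_\delta$ converges in law. The limit does not depend on the approximation, and it is invariant under conformal maps of $(\Omega;I_1,\dots,I_p)$.
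\end{theorem}

\begin{proof}
We replace each wired arc by a thin wired hole. Use coordinates as in Proposition~\ref{prop: stability}, and write an arc as $I=[a,b]\times\{0\}$. For small $t>0$, put
\[
L_t=[a,b]\times[t,2t],\qquad C_t=[a,b]\times[0,t].
\]
We call $C_t$ the channel. In the \emph{arc model}, $I$ is wired. In the \emph{hole model}, $I$ is free and $L_t$ is a wired hole. We claim that, for each $\eta>0$, the two models are $\eta$-close if $t$ and then $\delta$ are small. The proof is local, so it can be applied to the arcs one at a time.

\smallskip
\emph{Step 1: shielding the endpoints.}
Fix $r>0$. Let $N_a$ and $N_b$ be the coordinate squares of half-side $s$ centered at the endpoints of $I$, where $t\ll s$ and $s$ is small. A \emph{shield} at $a$ is an open path, within distance $r$ of that endpoint, which joins the wired set ($I$ or $L_t$) to the free boundary outside $I$ and separates $N_a$ from the bulk of $\Omega$. Shields at $b$ are defined in the same way.

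For small $s$ and $t$, there is room for arbitrarily many disjoint quadrilaterals whose crossings are shields and whose two relevant sides are at extremal distance at most $1$. By (R2), in either model, both shields exist with probability at least $1-r$.

Similarly, the extremal distance between the long sides of a fixed portion of the channel tends to zero with $t$. So in the hole model, with probability at least $1-r$, open paths from $L_t$ to the free boundary cut the channel into pieces of diameter at most $r$. The loop running through the channel passes the feet of these paths in order. It is therefore within $O(r)$, as a curve, of the path along the outer side of $I$. All other loops in the channel have diameter $O(r)$.

\smallskip
\emph{Step 2: freezing behind the shields.}
Let $Y$ be the set of random edges in $N_a\cup N_b$ for the arc model, and in $N_a\cup N_b\cup C_t$ for the hole model. Couple each model monotonically with its version in which $Y$ is frozen open. Reveal $Y$ first. Then reveal the dual paths of the smaller configuration that start next to $Y$ and stay inside the domain.

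If the shields exist, this exploration stays behind them. It ends on shields that are open, and attached to the wired set, in both configurations. The boundary conditions beyond these shields are identical, so the configurations can be taken equal there. Together with Step 1, this shows that freezing $Y$ open changes the law of the loops by $O(r)$.

\smallskip
\emph{Step 3: comparing the wired sets.}
The two frozen models differ only in the strip $[a+s,b-s]\times[-2t,2t]$. In both, the boundary there is wired and the loop on its outer side follows the same lattice arc. Regarding the edges behind that arc as open affects neither the measure nor the strands on the $\Omega$-side.

We can therefore apply Steps 1--3 of Proposition~\ref{prop: stability}, in their dual form, to this part of the boundary. We use cells much smaller than $s$, and the frozen squares $N_a$ and $N_b$ serve as the first and last notches. The two frozen models are then $r$-close for small $t$. This proves the claim.

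\smallskip
For fixed $t$, replacing all the arcs gives a domain $\Omega_t$ to which Theorem~\ref{thm: main} applies. By the claim, the laws of $\Gamma_\delta$ form a Cauchy family, with limit $\lim_{t\to0}\P_{\Omega_t}$.

Finally, a conformal map $\Phi:\Omega\to\Omega'$ extends to a homeomorphism of neighborhoods of the closures, and so transports the coordinates. It maps $\Omega_t$ conformally onto a domain of the same kind for $\Omega'$. Apply Theorem~\ref{thm: main}(2) and let $t\to0$.
\end{proof}

\section{Comparison to percolation and the Ising model}

For percolation, the martingale $M_t$ in Lemma~\ref{lem: ratio} is constant until the interface reaches $B$, and Lemma~\ref{lem: hidden} gives no information. This is why we assume $q>1$. At $q=1$, connections through a thin boundary layer are controlled instead by half-plane arm estimates, as in \cite{CN}.

For the Ising model, the approach of \cite{Izyurov,CHI} solves a boundary value problem in the multiply connected domain, and so it produces formulas. Our approach needs no observable in that domain, and it covers the random-cluster representations of the three- and four-state Potts models. On the other hand, it describes the limit only as a conditioned CLE. We do not compute the crossing probabilities of Corollary~\ref{cor: crossing}, and we do not treat surfaces of positive genus. Theorem~\ref{thm: arcs} also leaves out $q=4$, where (R2) fails.

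\begin{thebibliography}{99}

\bibitem{ADHLM} E.~Averous, H.~Duminil-Copin, T.~He, P.~Lammers and I.~Manolescu. Conformal invariance of the planar four-state Potts model and its random-cluster representation. arXiv:2610.08507, 2026.

\bibitem{BF} R.~O. Bauer and R.~M. Friedrich. On chordal and bilateral SLE in multiply connected domains. \emph{Math. Z.} 258, 2008.

\bibitem{BH} S.~Benoist and C.~Hongler. The scaling limit of critical Ising interfaces is CLE$_3$. \emph{Ann. Probab.} 47, 2019.

\bibitem{CN} F.~Camia and C.~M. Newman. Two-dimensional critical percolation: the full scaling limit. \emph{Comm. Math. Phys.} 268, 2006.

\bibitem{CDHKS} D.~Chelkak, H.~Duminil-Copin, C.~Hongler, A.~Kemppainen and S.~Smirnov. Convergence of Ising interfaces to Schramm's SLE curves. \emph{C. R. Math. Acad. Sci. Paris} 352, 2014.

\bibitem{CHI} D.~Chelkak, C.~Hongler and K.~Izyurov. Correlations of primary fields in the critical Ising model. arXiv:2103.10263, 2021.

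\bibitem{DMT} H.~Duminil-Copin, I.~Manolescu and V.~Tassion. Planar random-cluster model: fractal properties of the critical phase. \emph{Probab. Theory Related Fields} 181, 2021.

\bibitem{DST} H.~Duminil-Copin, V.~Sidoravicius and V.~Tassion. Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$. \emph{Comm. Math. Phys.} 349, 2017.

\bibitem{Grimmett} G.~Grimmett. \emph{The random-cluster model}. Springer, 2006.

\bibitem{GMQ} E.~Gwynne, J.~Miller and W.~Qian. Conformal invariance of CLE$_\kappa$ on the Riemann sphere for $\kappa\in(4,8)$. \emph{Int. Math. Res. Not.}, 2021.

\bibitem{Hubner} O.~H\"ubner. Die Faktorisierung konformer Abbildungen und Anwendungen. \emph{Math. Z.} 92, 1966.

\bibitem{Izyurov} K.~Izyurov. Critical Ising interfaces in multiply-connected domains. \emph{Probab. Theory Related Fields} 167, 2017.

\bibitem{KSII} A.~Kemppainen and S.~Smirnov. Conformal invariance in random cluster models. II. Full scaling limit as a branching SLE. arXiv:1609.08527, 2016.

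\bibitem{KS} A.~Kemppainen and S.~Smirnov. Configurations of FK Ising interfaces and hypergeometric SLE. arXiv:1704.02823, 2017.

\bibitem{KW} A.~Kemppainen and W.~Werner. The nested simple conformal loop ensembles in the Riemann sphere. \emph{Probab. Theory Related Fields} 165, 2016.

\bibitem{LPS} R.~Langlands, P.~Pouliot and Y.~Saint-Aubin. Conformal invariance in two-dimensional percolation. \emph{Bull. Amer. Math. Soc.} 30, 1994.

\bibitem{Lawler} G.~F. Lawler. Defining SLE in multiply connected domains with the Brownian loop measure. arXiv:1108.4364, 2011.

\bibitem{LSW} G.~F. Lawler, O.~Schramm and W.~Werner. Conformal restriction: the chordal case. \emph{J. Amer. Math. Soc.} 16, 2003.

\bibitem{MS} J.~Miller and S.~Sheffield. Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees. \emph{Probab. Theory Related Fields} 169, 2017.

\bibitem{MWW} J.~Miller, S.~S. Watson and D.~B. Wilson. The conformal loop ensemble nesting field. \emph{Probab. Theory Related Fields} 163, 2015.

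\bibitem{OpenAI} OpenAI. Conformal limits of critical square-lattice random-cluster interfaces. Preprint, 5 October 2026, \texttt{github.com/openai/math}.

\bibitem{Pei} Y.~R. Pei. Mixing-rate and thermal exponents for planar random-cluster models. arXiv:2612.12312, 2026.

\bibitem{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161, 2005.

\bibitem{Schramm} O.~Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.} 118, 2000.

\bibitem{Sheffield} S.~Sheffield. Exploration trees and conformal loop ensembles. \emph{Duke Math. J.} 147, 2009.

\bibitem{SWW} S.~Sheffield, S.~S. Watson and H.~Wu. Simple CLE in doubly connected domains. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.

\bibitem{SW} S.~Sheffield and W.~Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. \emph{Ann. of Math.} 176, 2012.

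\bibitem{Zhan} D.~Zhan. Stochastic Loewner evolution in doubly connected domains. \emph{Probab. Theory Related Fields} 129, 2004.

\end{thebibliography}

\end{document}
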